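\documentclass[12pt,draftclsnofoot,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\E}{\mathrm{E}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\bI}{\mathbf{I}}

\begin{document}

\title{Shannon Capacity of Dense Poisson Networks with Receive Antenna Arrays and Rayleigh Fading}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider a Poisson network whose links have one transmit antenna and $L$ receive antennas. The Rayleigh fading is ergodic and known to all nodes, and no restriction is placed on codes, receivers, scheduling or power control. Let $\rho$ be the signal-to-noise ratio per antenna and $s\approx\rho L$ that of the array. We prove that, as the density grows, the Shannon capacity per link equals the maximum of $d\log(1+s(1-d)/d^2)$ over $1/2\le d\le L/(L+1)$, up to an explicit gap. For $s\ge8$ the gap is at most $1/19+1/(4L)$ nats. Two cases are settled exactly. With a large array, a dense field of interferers costs each link $\log\log(\rho L)+1+o(1)$ nats. With one antenna and $\rho\ge12$, the capacity has a closed form. The converse reduces arbitrary codes to signal subspaces, through a central limit theorem that is uniform in the block length.
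\end{abstract}

\section{Introduction}

\IEEEPARstart{A}{ntenna} arrays are a basic defense against interference in ad hoc networks, and their effect is well understood for particular receivers. Ben Sik Ali, Cardinal and Gagnon \cite{ali} found the exact outage probability of optimum combining in a Poisson field of interferers. It shows that the optimum contention density grows linearly with the number of antennas, in agreement with \cite{gov,jin}. Gaussian point-to-point codes with joint decoding are treated in \cite{bet}. Each of these results describes one way of operating the network. They leave open how much an array can provide under the best possible way, which is an instance of the general problem raised in \cite{and}.

\subsection{Problem statement and contribution}

We keep the geometry, the antennas and the fading law of \cite{ali}, and we ask for the Shannon capacity. The fading varies in time, all nodes know it, and delay is not limited. Transmitters may then align their interference, and each link can obtain half of its interference-free rate at any density \cite{naz}. The capacity per link thus lies between one half and all of the interference-free rate. With a large array, the width of this interval is unbounded.

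We locate the capacity of a dense network to within a fraction of a nat, for every number of antennas and every signal-to-noise ratio (SNR). The bounds meet asymptotically for large arrays at fixed transmit power, and they meet exactly for one antenna above $10.8$ dB. In the other cases a small gap remains.

The lower bounds refine known alignment schemes. The main contribution is the converse, which covers all codes and has three parts. First, the many weak interferers of a Poisson field act as Gaussian noise, so that each link is described by a transmit subspace and a clean receive subspace. Second, these two subspaces must share every individual time slot. Third, this constraint bounds the singular values of the channel left to each link.

\subsection{Organization of the paper}

Section II defines the network and its capacity. Section III states and proves the capacity theorems. Section IV examines special regimes, Section V gives numerical values, and Section VI concludes. Two lemmas and some elementary estimates are proved in the appendices.

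\section{System Model}

\subsection{Network and channel model}

The transmitters $x_k$ form a Poisson point process of density $\lambda$ in a square of side $W$. Receiver $j$ is located at $z_j$, at distance $d_r$ from $x_j$ in an independent uniform direction. The path gains are $g_{jk}=(|z_j-x_k|/d_r)^{-\alpha}$ with $\alpha>2$, so that $g_{jj}=1$. In slot $t$, receiver $j$ observes
\begin{equation}\label{model}
Y_j(t)=\sum_k\sqrt{g_{jk}}\,\bh_{jk}(t)X_k(t)+Z_j(t)\in\mathbb C^L .
\end{equation}
The vectors $\bh_{jk}(t)$ and $Z_j(t)$ are all independent with law $\mathcal{CN}(0,\bI_L)$.

\subsection{Capacity per link}

Each transmitter has an independent message for its own receiver, and there is no relaying. A codeword $X_k\in\mathbb C^n$ may be any function of the message, the positions and the fading, subject to $\E\|X_k\|^2\le n\rho$. Our upper bounds allow the entire fading sequence to be known in advance. Our lower bounds use it causally.

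Let $C_\Sigma$ be the sum capacity of (\ref{model}) for given positions, and define
\[
C^-=\inf_{\lambda,W}\frac{\E\, C_\Sigma}{\lambda W^2},\qquad
C^+=\limsup_{\lambda\to\infty}\ \limsup_{W\to\infty}\ \frac{\E\, C_\Sigma}{\lambda W^2}.
\]
Thus $C^-$ is available at every density, and the capacity per link of a dense network lies in $[C^-,C^+]$.

Logarithms are natural. We write $^*$ for the conjugate transpose, $\|\cdot\|$ for the Euclidean or operator norm, and $\|\cdot\|_F$ for the Frobenius norm.

\section{Capacity derivation}

\subsection{Related results}

Earlier work falls into two categories. The first consists of achievable rates. Ergodic interference alignment \cite{naz} pairs two slots so that all interference cancels, and gives the rate $\frac12\E\log(1+2\rho|h|^2)$. Geng and Jafar \cite{geng} improved its high-SNR offset by pairing direct gains of unequal magnitudes. Lejosne, Slock and Yuan-Wu \cite{lej} extended the method to $L$ receive antennas and obtained $L/(L+1)$ degrees of freedom per link, which is optimal \cite{gou}. Our lower bounds rest on these ideas. We optimize the number of slots in a group, the placement of the direct vectors and the power.

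The second category consists of converses at finite SNR. Jafar \cite{jaf} proved that $\frac12\log(1+2\rho)$ is the capacity per link of large single-antenna networks in which only the phases vary in time. This was extended to random positions in \cite{jap,ajp}. The proofs use pairs of links in which an interferer is as strong as the desired signal, and it is shown in \cite{jaf} that coding across fading states can defeat this argument when the magnitudes vary. For time-varying magnitudes, \cite{jeon} gives a constant-gap result with one antenna, identically distributed gains and no power control. We know of no earlier exact result for this setting with time-varying Rayleigh fading, and of no comparably tight converse with several antennas.

\subsection{Capacity expression}

Let $a$ be the norm of a $\mathcal{CN}(0,\bI_L)$ vector, and put
\[
\bar a=\E\, a=\frac{\Gamma(L+1/2)}{\Gamma(L)},\qquad s=\rho\,\bar a^2 .
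\]
Watson's inequality \cite{wat} gives $\bar a^2\ge L-1/4$, that is, $\operatorname{Var}a\le1/4$. Define
\begin{equation}\label{cl}
f(d)=d\log\left(1+s\,\frac{1-d}{d^2}\right),\qquad
c_L(s)=\max_{1/2\le d\le L/(L+1)}f(d).
\end{equation}
Let $y_0\approx16.80$ be the root larger than $1$ of $\log y=3(1-1/y)$, and let $s_0=(y_0-1)/2\approx7.90$.

\begin{theorem}\label{t1}
For every $L\ge1$, $\rho>0$ and $\alpha>2$,
\begin{equation}\label{main}
c_L(s)-\frac1{19}-\frac1{4L}\ \le\ C^-\ \le\ C^+\ \le\ c_L(s)+\frac{\mathbf 1\{s<s_0\}}{4\bar a}.
\end{equation}
\end{theorem}

\begin{theorem}\label{t2}
Let $L=1$ and $\rho\ge12$. Let $\omega$ be uniform on $(0,1)$, and put
$b=b(\omega)=\frac12\big(\sqrt{-\log\omega}+\sqrt{-\log(1-\omega)}\big)$. Then
\begin{equation}\label{siso}
C^-=C^+=\tfrac12\,\E\log\left[\left(2\rho+\E\, b^{-2}\right)b^2\right].
\end{equation}
\end{theorem}

\subsection{Proof of the lower bounds}

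\emph{Grouping of slots.} Fix the positions, and call the collection of all fading vectors in a slot its state. Consider a random $T$-tuple of states, each of which has the law of one slot. The quantization argument of \cite{naz} lets the network operate on groups of $T$ slots with this joint law, as follows.

Partition the state space into finitely many cells of diameter at most $\eta$ and a remainder of probability at most $\eta$. A type is a $T$-tuple of cells. Give slot $t$ the position $i\equiv t\pmod T$. With common randomness, draw its type from the conditional law given that the $i$th cell is the one observed. Each type then has the same limiting frequency in all positions, and its $r$th occurrences in the $T$ positions form a group. The nodes act as if the states of a group were a fixed tuple of that type from the support of the joint law. They stay silent on types that involve the remainder. Since the network is finite, the mismatch adds noise of power $O(\eta^2)$. With Gaussian codebooks, the resulting loss vanishes as $\eta\to0$.

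\emph{Simplex groups.} Let $2\le T\le L+1$, and choose unit vectors $\mathbf v_1,\dots,\mathbf v_T\in\mathbb C^L$ with $\mathbf v_i^*\mathbf v_l=-1/(T-1)$ for $i\ne l$. In a group, let each cross vector $\bh_{jk}$ be the same in all slots. Let $\bh_{jj}(i)=a_j\mathbf U_j\mathbf v_i$, where $a_j$ has the law of $a$ and $\mathbf U_j$ is a Haar unitary matrix, all independent. Each slot then has the correct law.

Let $P$ be the projection on the vectors of $\mathbb C^T$ whose coordinates sum to zero. Each transmitter uses the covariance $\rho TP/(T-1)$. Each receiver adds its $T$ outputs and divides by $\sqrt T$, which cancels all interference and leaves unit noise. The remaining $L\times T$ channel has Gram matrix $a_j^2P/(T-1)$. Every link therefore achieves
\begin{equation}\label{rt}
R_T=\frac{T-1}{T}\,\E\log\left(1+\frac{\rho\, a^2\,T}{(T-1)^2}\right).
\end{equation}
Appendix C shows that
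\begin{equation}\label{gaps}
R_T\ge f(1-1/T)-\frac1{4L},\qquad \max_{2\le T\le L+1}f(1-1/T)\ge c_L(s)-\frac1{19}.
\end{equation}
This proves the lower bound in Theorem \ref{t1}.

\emph{Unequal pairs.} Let $L=1$ and $T=2$, again with constant cross gains. Take the direct gains $e^{\mathrm i\vartheta}\sqrt{-\log\omega}$ and $-e^{\mathrm i\vartheta}\sqrt{-\log(1-\omega)}$, with $\vartheta$ a uniform phase. Both are $\mathcal{CN}(0,1)$. Sending $(x,-x)/\sqrt2$ gives a scalar channel of amplitude $b$, free of interference. Put $1/\nu=2\rho+\E\, b^{-2}$ and use the power $1/\nu-b^{-2}$. This is positive because $b^2\ge\log2$ (Appendix C), and its mean is $2\rho$. The resulting rate is (\ref{siso}).\hfill$\blacksquare$

\subsection{Proof of the upper bounds}

In a network of $N$ links, call an ordered pair $(j,k)$ \emph{weak} if $N^{-0.95}\le g_{jk}\le N^{-0.9}$. Let $\bar c$ be the upper bound in (\ref{main}), or the value (\ref{siso}) under the assumptions of Theorem \ref{t2}.

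\begin{proposition}\label{p1}
Consider networks (\ref{model}) of $N\to\infty$ links with $g_{jj}=1$, in which all but $o(N^2)$ pairs are weak. Then $C_\Sigma/N\le\bar c+o(1)$.
\end{proposition}

We first deduce $C^+\le\bar c$ from this statement. Cut the square into cells of side $D$, where $\sqrt2D+d_r=d_rN^{0.95/\alpha}$. Split the transmitters of each complete cell at random into sets of $N$, leaving out fewer than $N$. Within a set, the positions are independent and uniform, and all gains are at least $N^{-0.95}$. Two distinct links fail to form a weak pair only if their transmitters are within $d_r(1+N^{0.9/\alpha})=o(D)$. By Markov's inequality, a set satisfies the hypothesis with probability $1-o(1)$.

The sum capacity is subadditive over sets of links, since we may reveal the other messages. Moreover, no link carries more than the finite single-link capacity. Letting $W$, then $\lambda$, then $N$ tend to infinity gives $C^+\le\bar c$.

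The proof of Proposition \ref{p1} starts from the following lemma, proved in Appendix A. Here $\mathsf h$ denotes differential entropy.

\begin{lemma}\label{l1}
Let $X_1,\dots,X_N$ be independent real random vectors with $\E\|X_k\|^2\le p_k$. With independent standard Gaussian noises, put
\[
S_k=\sqrt\gamma\,X_k+Z_k',\qquad V=\sum_kG_kX_k+Z,
\]
where $\|G_k\|^2\le\kappa$. Let $\Sigma_k(\gamma)=\E\operatorname{Cov}(X_k\mid S_k)$ and $\bR(\gamma)=\bI+\sum_kG_k\Sigma_k(\gamma)G_k^*$. For every $\gamma'\ge\kappa$,
\begin{equation}\label{clt}
2\,\mathsf h(V\mid S_1,\dots,S_N)\ge\log\det\big(2\pi e\,\bR(\gamma+\gamma')\big)-\frac{N\kappa^3}{\gamma'^2}\sum_kp_k .
\end{equation}
\end{lemma}

The lemma belongs to the Fisher information approach to the central limit theorem \cite{jb}. The dimension-free bound of \cite{mai} needs a finite Poincar\'e constant, which a codebook does not have. The side observations $S_k$ replace that assumption. Such observations are standard in interference channel converses \cite{etw}, and averaging over their strength, as we do below, is used in \cite{km}.

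\begin{IEEEproof}[Proof of Proposition \ref{p1}]
Take achievable rates $R_j$. For each $N$, choose a code of length $n$ for which Fano's inequality gives $R_j\le I(X_j;Y_j\mid\text{fading})/n+o(1)$. Reveal to receiver $j$ every interferer $k$ for which $(j,k)$ is not weak. Given the fading, the inputs are independent. All $o(1)$ terms below are uniform in $n$ and in the code.

\emph{Step 1: atypical slots.} Put $B=\log^2N$. Call a slot good if the following two conditions hold:
\begin{itemize}
\item $\|\bh_{jk}(t)\|^2\le B$ for all $j,k$;
\item for all antennas $p,q$, the $N\times N$ matrix with entries $h_{jk,p}(t)\overline{h_{jk,q}(t)}-\mathbf 1\{p=q\}$ has norm at most $N^{3/4}$.
\end{itemize}
Each such matrix $M$ has independent centered entries with all moments finite, so $\E\tr(MM^*)^m=O(N^{m+1})$ for every fixed $m$. Hence the probability of a bad slot decays faster than any power of $N$.

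Deleting the bad slots from $Y_j$ lowers the mutual information by at most the information that they carry about all the inputs. The remaining path gains are at most $1$. By the Gaussian entropy bound, $\log(1+x)\le\sqrt x$ and the Cauchy--Schwarz inequality, this loss is at most
\[
nLN\left(\rho\,\E\big[\|\bh_{jk}(t)\|^2;\ t\text{ bad}\big]\right)^{1/2}=n\,o(1).
\]
We therefore restrict inputs and outputs to the good slots.

\emph{Step 2: from codes to subspaces.} Fix the fading. Write all vectors in real form, scaled so that the noise is standard, and put $n'=2n$. The conditional energies $p_k$ of the inputs satisfy $\E\, p_k\le n'\rho$. Let $\bH_{jk}$ be the block diagonal fading matrix. Set
\[
\delta=N^{-0.01},\qquad\gamma'=N^{-1/4},\qquad\kappa=BN^{-0.9},
\]
and draw $\gamma$ uniformly in $[\delta,2\delta]$. Apply Lemma \ref{l1} at receiver $j$, with $G_k=\sqrt{g_{jk}}\,\bH_{jk}$ for weak pairs and $G_k=0$ otherwise. This defines $V_j$ and $\bR_j$. With $S=(S_1,\dots,S_N)$,
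\[
I(X_j;Y_j)\le I(X_j;S_j)+\mathsf h(Y_j\mid S)-\mathsf h(V_j\mid S).
\]
For positive semidefinite matrices, write $\ell(A,A')=\log\det(\bI+AA')$. Gaussian upper bounds on the first two terms, together with (\ref{clt}), give
\begin{align}
2I(X_j;Y_j)\le{}&\ell\big(\bR_j(\gamma)^{-1},\bH_{jj}\Sigma_j(\gamma)\bH_{jj}^*\big)+2\delta p_j\nonumber\\
&+\kappa\sum_k\tr\big(\Sigma_k(\gamma)-\Sigma_k(\gamma+\gamma')\big)+\frac{N\kappa^3}{\gamma'^2}\sum_kp_k .\label{lin}
\end{align}
The third term bounds $\log\det\bR_j(\gamma)-\log\det\bR_j(\gamma+\gamma')$. Since $\tr\Sigma_k$ is nonincreasing with values in $[0,p_k]$, each trace in it has mean at most $\gamma'p_k/\delta$ over $\gamma$. The last three terms thus have total expectation at most
\[
n'\rho\left(2\delta+BN^{-0.14}+B^3N^{-0.2}\right)=n'o(1).
\]

Let $P_k$ project on the eigenspaces of $\Sigma_k(\gamma)$ with eigenvalue at least $\delta$. Let $\Pi_j$ project on those of $\bR_j(\gamma)$ with eigenvalue at most $1/\delta$. Put
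\[
Q_j=P_j\Sigma_j(\gamma)P_j,\qquad F_j=\Pi_j\bH_{jj}P_j .
\]
Then $\Sigma_j(\gamma)\preceq Q_j+\delta\bI$ and $\bR_j(\gamma)^{-1}\preceq\Pi_j+\delta\bI$. The function $\ell$ is symmetric and monotone, and $\ell(A,A'+A'')\le\ell(A,A')+\tr(AA'')$. So the first term of (\ref{lin}) is at most $\log\det(\bI+F_jQ_jF_j^*)+\delta B(p_j+n')$.

Write $\langle\,\cdot\,\rangle=(Nn')^{-1}\E\sum_j(\,\cdot\,)$, with the expectation taken over the fading and $\gamma$. We have shown that
\begin{equation}\label{rate}
\frac1N\sum_jR_j\le\big\langle\log\det(\bI+F_jQ_jF_j^*)\big\rangle+o(1),\qquad\langle\tr Q_j\rangle\le\rho .
\end{equation}
Next, $\Sigma_k(\gamma)\succeq\delta P_k$ and $\tr(\Pi_j\bR_j(\gamma))\le n'L/\delta$. For each $j$, the sum of $\|\Pi_j\bH_{jk}P_k\|_F^2$ over the weak pairs is therefore at most $n'LN^{0.97}$. Each of the $o(N^2)$ other pairs contributes at most $n'L$ in expectation. Hence
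\begin{equation}\label{leak}
\E\sum_{j,k}\|\Pi_j\bH_{jk}P_k\|_F^2=N^2n'\,o(1).
\end{equation}

The real form was needed because the inputs may be improper. We now regard all matrices as complex. A fixed unitary change of basis turns the real form of a complex matrix $H$ into $H\oplus\overline H$. Thus (\ref{rate}) and (\ref{leak}) hold for complex projections on a channel in which every slot appears twice, once conjugated. Conjugation preserves goodness. Extending the projections by zero to the bad slots, we have $n'$ slots in all.

\emph{Step 3: sharing each slot.} Let $\Pi_j(r,t)$ denote the $L\times L$ block of $\Pi_j$ for slots $r,t$. Put
\[
d_j(t)=P_j(t,t),\qquad u_j(t)=\|\Pi_j(t,t)\|,\qquad a_j(t)=\|\bh_{jj}(t)\| .
\]
The next lemma is proved in Appendix B.

\begin{lemma}\label{l2}
If (\ref{leak}) holds, there are numbers $d(t)\in[0,1]$, which may depend on the fading and on $\gamma$ but not on $j$, such that
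\[
\varepsilon_j(t)=\big(d_j(t)-d(t)\big)^++\big(u_j(t)-1+d(t)\big)^+
\]
satisfies $\langle\sum_t\varepsilon_j(t)\rangle=o(1)$.
\end{lemma}

In particular,
\begin{equation}\label{share}
\sqrt{u_j(t)d_j(t)}\le\sqrt{d(t)(1-d(t))}+\sqrt{\varepsilon_j(t)}\le\tfrac12+\sqrt{\varepsilon_j(t)},
\end{equation}
and $\langle\sum_ta_j(t)\sqrt{\varepsilon_j(t)}\rangle=o(1)$ by the Cauchy--Schwarz inequality.

\emph{Step 4: singular values.} Let $r_j$ be the rank of $F_j$, and let $\sigma_{j1}\ge\sigma_{j2}\ge\cdots$ be its nonzero singular values. We claim that for every $z\ge0$,
\begin{equation}\label{kf}
\sum_i(\sigma_{ji}-z)^+\le\sum_t\big(a_j(t)-z\big)^+\sqrt{u_j(t)d_j(t)} .
\end{equation}
Suppose that $m$ singular values exceed $z$. Their left and right singular vectors $\xi_i$ and $\beta_i$ lie in the ranges of $\Pi_j$ and $P_j$. Write $\bh_{jj}(t)=a_j(t)\mathbf e_t$ with $\|\mathbf e_t\|=1$, and put
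\[
u'_t=\sum_{i\le m}|\mathbf e_t^*\xi_i(t)|^2\le u_j(t),\qquad d'_t=\sum_{i\le m}|\beta_i(t)|^2\le d_j(t).
\]
Both sequences sum to at most $m$, so $\sum_t\sqrt{u'_td'_t}\le m$. Also,
\[
\sum_{i\le m}\sigma_{ji}=\sum_{i\le m}\xi_i^*\bH_{jj}\beta_i\le\sum_ta_j(t)\sqrt{u'_td'_t}.
\]
Subtracting $mz$ proves (\ref{kf}).

Let $d=\E\sum_td(t)/n'$. We have $r_j\le\min\big(\sum_td_j(t),\,L\sum_tu_j(t)\big)$, and $\E|N^{-1}\sum_ja_j(t)-\bar a|\to0$. Lemma \ref{l2}, inequality (\ref{kf}) with $z=0$, and Jensen's inequality now yield
\begin{equation}\label{nuc}
\langle r_j\rangle\le\min\big(d,L(1-d)\big)+o(1),\qquad
\Big\langle\sum_i\sigma_{ji}\Big\rangle\le\bar a\sqrt{d(1-d)}+o(1).
\end{equation}
Let $q_{ji}$ be the diagonal entries of $Q_j$ in the right singular basis. By (\ref{rate}) and Hadamard's inequality, it remains to bound
\[
\mathcal R=\Big\langle\sum_i\log(1+\sigma_{ji}^2q_{ji})\Big\rangle,\qquad\text{where }\Big\langle\sum_iq_{ji}\Big\rangle\le\rho .
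\]

\emph{Step 5: the case $s\ge s_0$.} Put $x_{ji}=(\sigma_{ji}^2q_{ji})^{1/3}$. By H\"older's inequality and (\ref{nuc}), $\langle\sum_ix_{ji}\rangle\le y+o(1)$, where $y=(sd(1-d))^{1/3}$.

Let $\varphi$ be the least concave majorant of $\log(1+x^3)$ on $x\ge0$. It is linear for $x^3\le2s_0$, vanishes at $0$, and equals $\log(1+x^3)$ for $x^3\ge2s_0$. The function $m\varphi(y/m)$ is continuous and nondecreasing in $m$ and $y$. Jensen's inequality gives
\[
\mathcal R\le m\,\varphi(y/m)+o(1),\qquad m=\min\big(d,L(1-d)\big).
\]
Moving $d$ to the nearest point of $[1/2,L/(L+1)]$ decreases neither $m$ nor $y$. In that interval $m=d$ and $(y/m)^3=s(1-d)/d^2$.

If $s(1-d)/d^2\ge2s_0$, the bound equals $f(d)$. Otherwise it is a constant times $y$, and it grows as we lower $d$ until $s(1-d)/d^2=2s_0$. Since $s\ge s_0$, this happens at some $d\ge1/2$. In both cases $\mathcal R\le c_L(s)+o(1)$.

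\emph{Step 6: the case $s\le s_0$.} For $\nu>0$, let
\[
\phi(\sigma)=\max_{q\ge0}\big[\log(1+\sigma^2q)-\nu q\big],\qquad\text{so that}\qquad
\mathcal R\le\nu\rho+\Big\langle\sum_i\phi(\sigma_{ji})\Big\rangle .
\]
With $y=\sigma^2/\nu$, we have $\phi=0$ for $y\le1$ and $\phi=\log y-1+1/y$ for $y\ge1$. In the latter range $\sigma\phi'-\phi=3(1-1/y)-\log y$. Hence $\phi(\sigma)/\sigma$ is nondecreasing up to $y=y_0$. Moreover $\phi'\le2/\sigma$, and $\phi$ is concave for $y\ge3$.

Choose $\nu$ so that $\bar a^2/\nu=1+2s\le y_0$. Then
\[
\phi(\sigma)\le\frac{\phi(\bar a)}{\bar a}\,\sigma+\frac2{\bar a}(\sigma-\bar a)^+ .
\]
Apply (\ref{share}) and (\ref{kf}) with $z=0$ and $z=\bar a$. Since $\E(a-\bar a)^+\le\frac12\sqrt{\operatorname{Var}a}\le\frac14$,
\begin{equation}\label{low}
\mathcal R\le\nu\rho+\frac{\phi(\bar a)}2+\frac{\E(a-\bar a)^+}{\bar a}+o(1)\le\frac12\log(1+2s)+\frac1{4\bar a}+o(1).
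\end{equation}
The first term on the right is $f(1/2)\le c_L(s)$.

\emph{Step 7: the case $L=1$, $\rho\ge12$.} We first show that, uniformly in $y>0$,
\begin{equation}\label{maj}
\Big\langle\sum_i\min(\sigma_{ji},y)\Big\rangle\le\tfrac12\,\E\min(b,y)+o(1).
\end{equation}
By (\ref{nuc}), $\langle r_j\rangle\le1/2+o(1)$. The function $b$ is symmetric about $1/2$ and decreases on $(0,1/2]$ (Appendix C). This gives (\ref{maj}) for $y\le b(1/2)$.

Otherwise write $y=b(w)=(z^++z^-)/2$, where $w<1/2$, $z^+=\sqrt{-\log w}$ and $z^-=\sqrt{-\log(1-w)}<1$. Note that $\Pr(a>z^+)=\Pr(a\le z^-)=w$. Let $k_j$ be the number of slots with $a_j(t)>z^+$, so that $\langle k_j\rangle=w$. Obtain $F_j'$ from $F_j$ by setting the direct gain to zero in those slots. This changes $F_j$ by a matrix of rank at most $k_j$, so $\sigma_{i+k_j}(F_j)\le\sigma_i(F_j')$. Consequently,
\[
\sum_i\min(\sigma_{ji},y)\le z^-r_j+(y-z^-)k_j+\sum_i\big(\sigma_i(F_j')-z^-\big)^+ .
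\]
Apply (\ref{kf}) to $F_j'$ and use (\ref{share}). Up to $o(1)$, the left side of (\ref{maj}) is at most
\[
\frac{z^-}2+(y-z^-)w+\frac12\E\big[a-z^-;\ z^-<a\le z^+\big]=wy+\int_w^{1/2}b(v)\,\mathrm dv .
\]
This equals $\frac12\E\min(b,y)$, which proves (\ref{maj}).

Now take $1/\nu=2\rho+\E\, b^{-2}$, and let $\chi$ be the least concave majorant of $\phi$. It agrees with $\phi$ for $\sigma^2/\nu\ge y_0$. It can be written as $\chi(\sigma)=\int\min(\sigma,y)\,\mu(\mathrm dy)$, with the finite measure $\mu=-\mathrm d\chi'$. Since $\E\, b=\sqrt\pi/2$, Jensen's inequality gives $\E\, b^{-2}\ge4/\pi$. Therefore
\[
b^2/\nu\ge(24+4/\pi)\log2>17>y_0,
\]
and $\chi(b)=\phi(b)$. Integrating (\ref{maj}) against $\mu$, we obtain
\[
\mathcal R\le\nu\rho+\tfrac12\E\,\phi(b)+o(1)=\tfrac12\E\log(b^2/\nu)+o(1),
\]
which is (\ref{siso}).
\end{IEEEproof}

\section{Discussion and application}

\subsection{Low-SNR regime and high-SNR regime}

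In (\ref{cl}), $d$ is the fraction of the time dimensions used by the transmitters. A larger $d$ gives more streams, but only a fraction $1-d$ of the dimensions at each receive antenna is then clean. The formula balances these two effects. It does not depend on the path-loss exponent.

\subsubsection{Low SNR}
With $x=s(1-d)/d^2$,
\[
f'(d)=\log(1+x)-\frac{x}{1+x}\cdot\frac{2-d}{1-d}.
\]
For $s\le s_0$ this is nonpositive on $d\ge1/2$, so $c_L(s)=\frac12\log(1+2s)$. The maximum corresponds to pairs of slots, with the array used only for its power gain.

\subsubsection{High SNR}
For fixed $L$ and large $s$, the maximum is at $d=L/(L+1)$. The term $1/19$ then disappears, and the capacity per link is within $1/(4L)$ nats of
\[
\frac{L}{L+1}\log\left(1+s\,\frac{L+1}{L^2}\right).
\]
For $L=1$, Theorem \ref{t2} shows that pairing strong with weak gains, together with water-filling, cannot be improved by any code. As $\rho\to\infty$, the capacity exceeds $\frac12\E\log(1+2\rho a^2)$ by $\frac12(\E\log b^2-\E\log a^2)>0.1$ nat. The phase-fading result of \cite{jaf} thus does not extend to Rayleigh fading by averaging.

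\subsubsection{Direct links of constant strength}
Suppose that the direct vectors are uniform on the sphere of radius $\sqrt L$. The proofs apply with $a\equiv\sqrt L$, and the terms $1/(4L)$ and $1/(4\bar a)$ vanish. Then $C^-=C^+=c_L(\rho L)$ whenever the maximum in (\ref{cl}) is attained at a point $1-1/T$. For every $L$, this includes $\rho L\le s_0$ and all sufficiently large $\rho$.

\subsection{Application: the cost of interference with a large array}

\begin{corollary}\label{cor}
If $\rho$ is fixed and $L\to\infty$, both $C^-$ and $C^+$ equal
\[
\log(\rho L)-\log\log(\rho L)-1+o(1).
\]
If instead $\rho L\le s_0$ is fixed and $L\to\infty$, both converge to $\frac12\log(1+2\rho L)$.
\end{corollary}

At fixed $\rho$, an isolated link has capacity $\log(\rho L)+o(1)$. A field of interferers therefore costs at most $\log\log(\rho L)+1+o(1)$ nats per link, and in a dense field this cost cannot be avoided. Groups of about $\log(\rho L)$ slots attain it, far fewer than the $L+1$ that maximize the degrees of freedom.

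The contrast with optimum combining is substantial. Without transmitter channel knowledge, that receiver gives a throughput per unit area that is linear in $L$ and bounded in $\lambda$ \cite{ali}. In the present setting the capacity per unit area is linear in $\lambda$, with a slope that is logarithmic in $L$.

\section{Numerical Results}

Table \ref{tab} evaluates the closed forms for $\rho=20$ dB. The lower bound is (\ref{rt}) with $a^2$ replaced by $\exp(\E\log a^2)$, as in Appendix C. For comparison, the table includes Jensen upper bounds on the constant-power rates of two-slot alignment and of an isolated link.

\begin{table}[ht]
\centering
\caption{Rates per link in nats, for $\rho=100$}\label{tab}
\begin{tabular}{c|c|c|c|c|c}
$L$&$\frac12\log(1+2\rho L)$&best $T$&lower bound&upper bound $c_L(s)$&$\log(1+\rho L)$\\\hline
2&3.00&3&3.17&3.26&5.30\\
4&3.34&4&3.79&3.84&5.99\\
8&3.69&5&4.37&4.40&6.69\\
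16&4.04&5&4.95&4.96&7.38\\
64&4.73&6&6.11&6.11&8.76
\end{tabular}
\end{table}

\section{Conclusion}

We determined the Shannon capacity per link of a dense Poisson network with receive arrays and ergodic Rayleigh fading, up to a small explicit gap. The result is asymptotically exact for large arrays at fixed power, and exact for one antenna when $\rho\ge12$. It shows that lattice codes, interference decoding and scheduling can add no more than this gap to a simple linear alignment scheme.

The exact value for general $L$ and $\rho$ remains open. The schemes also need global channel knowledge and very long delays. The theorems should therefore be read as a limit on all single-hop designs rather than as a protocol.

\appendices

\section{Proof of Lemma \ref{l1}}

Write $\Sigma_k=\Sigma_k(\gamma+\gamma')$ and $\bR=\bR(\gamma+\gamma')$. Let $S=(S_1,\dots,S_N)$, and let $m$ be the dimension of $V$. The negative score of $V$ given $S$ is $\zeta=\E[Z\mid V,S]$.

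The Gaussian logarithmic Sobolev inequality \cite{gro} states that a vector $U\in\mathbb R^m$ with Fisher information $J(U)$ satisfies $2\mathsf h(U)\ge m\log(2\pi e)+m-J(U)$. Applied to $\bR^{-1/2}V$ given $S$, it yields
\begin{equation}\label{lsi}
2\,\mathsf h(V\mid S)\ge\log\det(2\pi e\bR)+m-\E\,\zeta^*\bR\zeta .
\end{equation}

To bound the last term, we let every interferer borrow from the same noise $Z$. Put $K_k=G_k/\sqrt{\gamma'}$, so that $\|K_k\|\le1$. With new independent standard Gaussian vectors $Z_k''$, define
\[
Z_k=K_k^*Z+(\bI-K_k^*K_k)^{1/2}Z_k'',\qquad S_k'=\sqrt{\gamma'}X_k+Z_k,\qquad\xi_k=X_k-\E[X_k\mid S_k,S_k'] .
\]
The vector $Z_k$ is standard Gaussian and independent of $(X_k,S_k)$, so $\operatorname{Cov}\xi_k=\Sigma_k$. It is also independent of $Z-K_kZ_k$. We have
\[
V=K_kS_k'+\Big[Z-K_kZ_k+\sum_{l\ne k}G_lX_l\Big].
\]
The bracket and $(S_l)_{l\ne k}$ are jointly independent of $(X_k,S_k,Z_k)$. Therefore $\E[\xi_k\mid V,S]=0$.

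Since $\xi_k$ is orthogonal to $S_k'$, we have $\E\,\xi_kZ_k^*=-\sqrt{\gamma'}\,\Sigma_k$, and hence $\E\,\xi_kZ^*=-\Sigma_kG_k^*$. Thus
\[
\psi_k=G_k\xi_k+G_k\Sigma_kG_k^*Z
\]
is the residual of $G_k\xi_k$ after linear regression on $Z$. It is centered and uncorrelated with $Z$, and $\operatorname{Cov}\psi_k\preceq G_k\Sigma_kG_k^*$.

Put $\Theta=Z+\sum_k\psi_k$ and $\bar\psi_k=\E[\psi_k\mid Z]$. Then $\E[\Theta\mid V,S]=\bR\zeta$, and the $\psi_k$ are independent given $Z$. Jensen's inequality and $\bR\succeq\bI$ give
\begin{equation}\label{fish}
\E\,\zeta^*\bR\zeta\le\E\,\Theta^*\bR^{-1}\Theta\le m+\sum_{k\ne l}\E\,\bar\psi_k^*\bR^{-1}\bar\psi_l\le m+\Big(\sum_k\big(\E\|\bar\psi_k\|^2\big)^{1/2}\Big)^2 .
\end{equation}

The vector $\bar\psi_k$ is the part of Hermite degree at least $2$ of $G_k\E[\xi_k\mid Z]$, and $\E[\xi_k\mid Z]=\E[\E[\xi_k\mid Z_k]\mid Z]$. Conditioning a function of $Z_k$ on $Z$ preserves each Hermite degree $i$ and multiplies its norm by at most $\|K_k\|^i$. This is Mehler's formula in the singular bases of $K_k$. It follows that $\E\|\bar\psi_k\|^2\le\kappa(\kappa/\gamma')^2p_k$. Inserting this in (\ref{fish}) and (\ref{lsi}) proves (\ref{clt}).\hfill$\blacksquare$

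\section{Proof of Lemma \ref{l2}}

In a bad slot $u_j(t)=d_j(t)=0$, and we set $d(t)=1/2$. Put $\eta=L^2N^{-1/4}$, and take $N$ so large that $\eta\le1$.

Let $r$ be a good slot, and let $\mathbf e_1,\dots,\mathbf e_N\in\mathbb C^L$ be any unit vectors. Expanding in the antenna indices shows that the matrix $(|\mathbf e_j^*\bh_{jk}(r)|^2-1)_{jk}$ has norm at most $\eta N$. Hence, for all $p,q\in\mathbb R^N$,
\begin{equation}\label{mix}
\Big|\sum_{j,k}p_j\,|\mathbf e_j^*\bh_{jk}(r)|^2\,q_k-\sum_jp_j\sum_kq_k\Big|\le\eta N\|p\|\,\|q\| .
\end{equation}

Fix a good slot $t$, which we drop from $u_j$ and $d_k$, and fix $\theta\in(0,1)$. Let
\[
\Lambda_t=\sum_{j,k}\|(\Pi_j\bH_{jk}P_k)(t,t)\|^2 .
\]
Suppose that $u_j\ge x$ on a set $J$ and $d_k\ge y$ on a set $K$, where $x+y\ge1+\theta$. We claim that
\begin{equation}\label{jk}
|J|\,|K|\le4\theta^{-2}\big(\eta N^2+N\sqrt{\Lambda_t}\big).
\end{equation}
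We may assume that both sets are nonempty. Then $x,y\le1$, so $xy\ge\theta$ and $(1/x-1)(1/y-1)\le1-\theta$.

Let $\mathbf e_j$ be a unit eigenvector of $\Pi_j(t,t)$ for the eigenvalue $u_j$. For $j\in J$ and $k\in K$, put
\[
\mathbf w_j(r)=\Pi_j(r,t)\mathbf e_j/u_j,\qquad v_k(r)=P_k(r,t)/d_k,\qquad z_{jk}=\mathbf e_j^*\bh_{jk}(t).
\]
Since $\Pi_j$ and $P_k$ are projections,
\[
\sum_{r\ne t}\|\mathbf w_j(r)\|^2=\frac1{u_j}-1\le\frac1x-1,\qquad
\sum_{r\ne t}|v_k(r)|^2=\frac1{d_k}-1\le\frac1y-1 .
\]
Expanding the matrix product gives
\begin{equation}\label{entry}
z_{jk}=\frac{\mathbf e_j^*(\Pi_j\bH_{jk}P_k)(t,t)}{u_jd_k}-\sum_{r\ne t}\mathbf w_j(r)^*\bh_{jk}(r)\,v_k(r),
\end{equation}
where only good slots contribute.

Multiply (\ref{entry}) by $\overline{z_{jk}}$ and sum over $J\times K$. Put $\mu=\sqrt{|J||K|}$. By (\ref{mix}), the left side lies between $\mu^2-\eta N^2$ and $2N^2$. By the Cauchy--Schwarz inequality, the first term on the right contributes at most $2N\sqrt{\Lambda_t}/\theta$.

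For the second term, write $\mathbf w_j(r)=\|\mathbf w_j(r)\|\hat{\mathbf w}_j(r)$ with $\hat{\mathbf w}_j(r)$ a unit vector, and use
\[
|z_{jk}|\,|\hat{\mathbf w}_j(r)^*\bh_{jk}(r)|\le\tfrac12\big(|z_{jk}|^2+|\hat{\mathbf w}_j(r)^*\bh_{jk}(r)|^2\big).
\]
By (\ref{mix}) in slots $t$ and $r$, its contribution is at most
\[
(\mu+\eta N)\sum_{r\ne t}\Big(\sum_{j\in J}\|\mathbf w_j(r)\|^2\Big)^{1/2}\Big(\sum_{k\in K}|v_k(r)|^2\Big)^{1/2}\le(\mu+\eta N)\,\mu\sqrt{1-\theta}.
\]
Thus $\theta\mu^2/2\le2\eta N^2+2N\sqrt{\Lambda_t}/\theta$, which proves (\ref{jk}).

Let $d(t)$ be the $\lceil\theta N\rceil$th largest of the $d_k$. Apply (\ref{jk}) to $K=\{k:d_k\ge d(t)\}$ and $J=\{j:u_j\ge1-d(t)+\theta\}$. We have $|K|\ge\theta N$, and at most $\theta N$ of the $d_k$ exceed $d(t)$. Hence
\[
\frac1N\sum_j\varepsilon_j(t)\le2\theta+\frac{|J|}N\le2\theta+4\theta^{-3}\Big(\eta+\frac{\sqrt{\Lambda_t}}N\Big).
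\]
By (\ref{leak}), the expected average of $\sqrt{\Lambda_t}/N$ over the slots tends to zero. Letting $\theta\to0$ slowly enough completes the proof.\hfill$\blacksquare$

\section{Elementary estimates and proof of Corollary \ref{cor}}

\emph{First inequality in (\ref{gaps}).} Let $\Psi$ be the digamma function, so that $\E\log a^2=\Psi(L)$. Since $\log(1+e^y)$ is convex with slope at most $1$, for $x>0$ we have
\[
\E\log(1+xa^2)\ge\log\big(1+xe^{\Psi(L)}\big)\ge\log(1+x\bar a^2)-\big(\log\bar a^2-\Psi(L)\big).
\]
By the concavity of $\Psi$,
\[
\log\bar a^2-\Psi(L)=2\int_L^{L+1/2}\big(\Psi(v)-\Psi(L)\big)\mathrm dv\le\frac{\Psi'(L)}4\le\frac{L+1}{4L^2}.
\]
Multiplying by $(T-1)/T\le L/(L+1)$ gives the claim.

\emph{Second inequality in (\ref{gaps}).} For $L=1$ there is nothing to prove. Otherwise write $f(d)=d\log(1+e^{y})$ with $y=\log s+\log(1-d)-2\log d$. Convexity and the slope bound give
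\[
f''(d)\ge2y'+dy''=-\frac2{d(1-d)}-\frac d{(1-d)^2}.
\]
The interval $[1-1/T,\,1-1/(T+1)]$ has length $1/(T(T+1))$, and this bound is worst at its right end. On this interval, $f$ therefore exceeds its chord by at most
\[
\frac18\left(\frac2{T^3}+\frac1{T(T+1)}\right)\le\frac5{96}<\frac1{19}.
\]

\emph{Monotonicity of $b$.} The inequality $b'(w)<0$ is equivalent to $G(w)<G(1-w)$, where $G(x)=-x\log x/(1-x)$. The function $G$ increases on $(0,1)$, because $-\log x>1-x$. Hence $b$ decreases on $(0,1/2]$, and $b^2\ge b(1/2)^2=\log2$.

\emph{Proof of Corollary \ref{cor}.} Note that $s/(\rho L)\to1$. For fixed $\rho$, put $l=\log s$ and $\epsilon=1-d$. We have $f(d)\le(1-\epsilon)\log(1+4s\epsilon)$. This is at most $l-2\log l+O(1)$ when $\epsilon\le l^{-2}$ or $\epsilon\ge l^{-1/2}$. Between these values, uniformly,
\[
f(d)=l+\log\epsilon-\epsilon l+o(1)\le l-\log l-1+o(1).
\]
Equality holds up to $o(1)$ at $\epsilon=1/T$ with $T=\lceil l\rceil\le L+1$. The first statement follows from (\ref{main}) and the first inequality in (\ref{gaps}). The second follows from (\ref{low}) and the same inequality with $T=2$.\hfill$\blacksquare$

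\end{document}
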